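\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{qst}[thm]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WAP}{WAP}

\begin{document}

\title[On Mazur's rotation problem in stable spaces]{On Mazur's rotation problem in Schatten classes, $L_p$ and other stable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{rotation problem, almost transitive norm, stable Banach space, Schatten class, $L_p$ space, polynomial norm}
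\subjclass[2020]{46B04, 46C15, 46E30, 47B10}

\begin{abstract}
  We solve Mazur's rotation problem for subspaces of the Schatten classes, and its isometric part for subspaces of $L_p$, for all $1 \leq p < \infty$ and assuming only almost transitivity.
  We also solve the isometric part for stable norms which are twice Fr\'echet differentiable at one point, and for norms whose fourth or sixth power is a polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

A Banach space is \emph{transitive} if its surjective linear isometries act transitively on the unit sphere, and \emph{almost transitive} if their orbits are dense there.
Mazur's rotation problem \cite{Banach} asks whether every separable transitive space is a Hilbert space.
It is usually divided into an isomorphic part, whether such a space is isomorphic to a Hilbert space, and an isometric part, whether a transitive norm equivalent to a Hilbert norm is itself one.
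The isometric part is also open for almost transitive norms, while the isomorphic part fails for them, as $L_p[0,1]$ shows.

The classical approach to the isometric part is to average an inner product over the isometry group, which works when the group is amenable \cite{Dixmier}.
Other positive answers assume some special feature, such as a $1$-complemented hyperplane \cite{Randrianantoanina}.
In general, Ferenczi and Rosendal \cite{Ferenczi-Rosendal} showed that separable transitive spaces are strictly convex, and Cabello S\'anchez \cite{Cabello} that transitive renormings of $\ell_2$ are twice G\^ateaux differentiable.
The work closest to ours is that of Dilworth and Randrianantoanina \cite{Dilworth-Randrianantoanina} on subspaces of the classical spaces.
They prove, for example, that a subspace of the Schatten class $S_p$, $1 < p < \infty$, \emph{all} of whose subspaces have an almost transitive renorming, is isomorphic to a Hilbert space.
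Their methods are isomorphic, and do not distinguish between equivalent norms on $\ell_2$.

Our approach is to average the norm itself, rather than an inner product.
No amenability is needed for this when the norm is \emph{stable}, in the sense which Krivine and Maurey \cite{Krivine-Maurey} borrowed from model theory.
In Section~\ref{sec:Forms} we find, in any almost transitive renorming of a Hilbert space, vectors which nearly satisfy one half of Pythagoras' identity, and others which nearly satisfy the other half.
In Section~\ref{sec:Stable} stability allows us to obtain both halves at once, and it follows that a stable such norm is Euclidean if it is twice Fr\'echet differentiable at a single point.
The rest of the paper addresses two questions.

The first is what can be said inside the classical stable spaces, with no assumption of smoothness.
In Section~\ref{sec:Lp} we prove that an almost transitive subspace of $L_p$ either is a Hilbert space or contains $\ell_r$ for some $r \neq 2$, which settles the isometric part there (Theorem~\ref{thm:Lp}).
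In Section~\ref{sec:Schatten} we prove that every almost transitive subspace of $S_p$ is a Hilbert space, which settles both parts there (Theorem~\ref{thm:Schatten}).

The second is whether anything survives without stability.
In Section~\ref{sec:Polynomial} we settle the isometric part for quartic and sextic norms, and thus for subspaces of arbitrary non-commutative $L_4$ and $L_6$ spaces (Theorem~\ref{thm:Polynomial}).
We do not solve either part of Mazur's problem for arbitrary norms, nor the isomorphic part for subspaces of $L_p$.

\medskip

Background on transitivity can be found in the surveys \cite{Becerra-Rodriguez,Cabello-Ferenczi-Randrianantoanina}, and on differentiability of norms in \cite{Deville-Godefroy-Zizler}.

\section{Extremal quadratic forms}
\label{sec:Forms}

Banach spaces are real and non-zero, and subspaces are closed and carry the induced norm.
A complex space is considered as a real one, which affects neither our hypotheses nor the parallelogram law.
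``Hilbert space'' is always meant isometrically, and a space isomorphic to one is called \emph{Hilbertian}.

Given a space $X$, we write $S$ for its unit sphere, $G$ for its group of surjective linear isometries, and $F(x) = \|x\|^2$.
Quadratic forms are assumed to be bounded, and $q(x,y)$ is the symmetric bilinear form associated with a quadratic form $q$.
If $X$ is almost transitive then every continuous $G$-invariant function on $S$ is constant.
In particular, if it carries a non-zero $G$-invariant quadratic form then it is a Hilbert space.

\begin{dfn}
  For a Hilbertian space $X$, let $\Delta = \Delta(X)$ be the least $\lambda$ such that $L \leq F \leq \lambda L$ for some quadratic form $L$.
  We let $\cD$ denote the set of all quadratic forms $L$ such that $L \leq F \leq \Delta L$.
\end{dfn}

The forms between $0$ and $F$ make up a compact set in the topology of pointwise convergence.
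Therefore the least $\lambda$ exists and $\cD$ is compact.
Taking limits along an ultrafilter, we also see that $\Delta(X) = \sup \Delta(E)$, where $E$ ranges over the finite dimensional subspaces of $X$.
Of course, $X$ is a Hilbert space if and only if $\Delta = 1$.

Our first lemma is an instance of Finet's observation \cite{Finet} that an almost transitive norm is as good as any equivalent one.
Tangent ellipsoids are also used in this context in \cite{Cabello}; what matters for us is the exact constant.

\begin{lem}
  \label{lem:Touching}
  Let $X$ be almost transitive and Hilbertian.
  For every $y \in X$ there are quadratic forms $L_y$ and $U_y$ such that
  \begin{gather*}
    \Delta^{-1} F \leq L_y \leq F \leq U_y \leq \Delta F, \qquad L_y(y) = F(y) = U_y(y).
  \end{gather*}
  Moreover, $F$ is Fr\'echet differentiable at $y$, with derivative $2Jy$, where $Jy = L_y(y,\cdot) = U_y(y,\cdot)$.
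\end{lem}
\begin{proof}
  The set $\cD$ is $G$-invariant, and $\sqrt{L}$ is $1$-Lipschitz for each $L \in \cD$.
  The functions $\max_{L \in \cD} L$ and $\min_{L \in \cD} L$ are therefore continuous and invariant, so they equal $aF$ and $bF$ for some constants $\Delta^{-1} \leq b \leq a \leq 1$.
  Any $L \in \cD$ satisfies $L/a \leq F \leq (a/b)(L/a)$.
  Hence $a/b \geq \Delta$, which forces $a = 1$ and $b = \Delta^{-1}$.
  Let $L_y$ attain the maximum at $y$, and let $U_y/\Delta$ attain the minimum.

  The positive form $U_y - L_y$ vanishes at $y$, so $U_y(y,\cdot) = L_y(y,\cdot)$.
  Expanding $L_y(y+u) \leq F(y+u) \leq U_y(y+u)$ we obtain
  \begin{gather}
    \label{eq:Sandwich}
    L_y(u) \leq F(y+u) - F(y) - 2 \langle Jy,u \rangle \leq U_y(u),
  \end{gather}
  whence the moreover part.
\end{proof}

Whenever $X$ is reflexive and $F$ is Fr\'echet differentiable, the duality map $J \colon X \to X^*$ is surjective, norm continuous and norm preserving, and $J(gx) = (g^{-1})^* Jx$ for $g \in G$.
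If such a space is almost transitive, then so is its dual.
This will allow us to pass from subspaces to quotients.

The next lemma is a form of the standard dual description of the distance to a Hilbert space, which goes back to Lindenstrauss and Pe\l czy\'nski \cite{Lindenstrauss-Pelczynski}.

\begin{lem}
  \label{lem:Measures}
  Let $X$ be Hilbertian and $\eta > 0$.
  There are finitely supported probability measures $\mu$, $\nu$ on $S$, and a constant $c \geq \max(1,\Delta - \eta)$, such that
  \begin{gather}
    \label{eq:Measures}
    \int q \, d\mu = c \int q \, d\nu \qquad \text{for every quadratic form } q.
  \end{gather}
\end{lem}
\begin{proof}
  Let $\lambda = \Delta - \eta$.
  If $\lambda \leq 1$ we take $\mu = \nu$ and $c = 1$.
  Otherwise, choose a finite dimensional $E \subseteq X$ with $\Delta(E) > \lambda$, and let $C \subseteq E \otimes E$ be the convex hull of $\{ v \otimes v : v \in S \cap E\}$.
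  It is compact and does not contain $0$, so $C' = [\lambda,\infty) \cdot C$ is closed and convex.
  A point of $C \cap C'$ provides $\mu$, $\nu$ and $c$.

  If there is no such point, then by separation there is a quadratic form $q$ on $E$, with minimum $\alpha$ and maximum $\beta$ on $S \cap E$, such that $\beta < t \alpha$ for all $t \geq \lambda$.
  Since $\alpha \leq \beta$ and $\lambda > 1$, we have $\alpha > 0$.
  But then $\Delta(E) \leq \beta/\alpha < \lambda$, a contradiction.
\end{proof}

We measure the failure of Pythagoras' identity by
\begin{gather*}
  D(y,u) = F(y+u) - F(y) - 2 \langle Jy,u \rangle - F(u).
\end{gather*}
Notice that $D(gy,gu) = D(y,u)$ for $g \in G$, and that $D(ty,tu) = t^2 D(y,u)$.
As usual, $D^+$ and $D^-$ denote the positive and negative parts.
The point of the following is that the same two measures serve for every $y$.

\begin{prp}
  \label{prp:Halves}
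  Let $X$ be almost transitive and Hilbertian, and let $\eta$, $\mu$ and $\nu$ be as in Lemma~\ref{lem:Measures}.
  Then for all $y \in X$,
  \begin{gather*}
    \int D^-(y,v) \, d\mu(v) \leq \eta, \qquad \int D^+(y,w) \, d\nu(w) \leq \eta.
  \end{gather*}
\end{prp}
\begin{proof}
  By \eqref{eq:Sandwich} we have $D^-(y,\cdot) \leq F - L_y$ and $D^+(y,\cdot) \leq U_y - F$.
  By \eqref{eq:Measures},
  \begin{align*}
    \int (F - L_y) \, d\mu & = 1 - c \int L_y \, d\nu \leq \frac{\Delta - c}{\Delta} \leq \eta, \\
    \int (U_y - F) \, d\nu & = \frac{1}{c} \int U_y \, d\mu - 1 \leq \frac{\Delta - c}{c} \leq \eta. \qedhere
  \end{align*}
\end{proof}

\section{Almost transitive stable norms}
\label{sec:Stable}

\begin{dfn}
  A Banach space is \emph{stable} if for any two bounded sequences $(x_i)$ and $(y_j)$ we have
  \begin{gather*}
    \lim_i \lim_j \|x_i + y_j\| = \lim_j \lim_i \|x_i + y_j\|
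  \end{gather*}
  whenever both sides exist.
\end{dfn}

Stability passes to subspaces.
For $1 \leq p < \infty$, the space $L_p$ is stable by Krivine and Maurey \cite{Krivine-Maurey}, and $S_p$ by Arazy \cite{Arazy}.
We shall use stability through its well known relation with weak almost periodicity, for which see, e.g., \cite{BenYaacov-Tsankov}.
The following combines Grothendieck's double limit criterion with Ryll-Nardzewski's theorem on invariant means, see \cite{Burckel}.

\begin{fct}
  \label{fct:WAP}
  Let $G$ be any group.
  Let $\WAP(G)$ consist of the bounded functions $f \colon G \to \bR$ such that $\lim_i \lim_j f(g_i h_j) = \lim_j \lim_i f(g_i h_j)$ for all sequences for which both sides exist.
  Then $\WAP(G)$ is a uniformly closed unital algebra, invariant under left and right translations, and it carries a mean $\fm$ which is invariant under both.
\end{fct}

Recall that a mean is a positive linear functional with $\fm(1) = 1$.
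We write $\fm_g f(g)$ for $\fm(f)$.

\begin{thm}
  \label{thm:Stable}
  Let $X$ be stable, almost transitive and Hilbertian, but not a Hilbert space.
  Then for every finite $A \subseteq X$ and every $\varepsilon > 0$ there is $g \in G$ such that for all $y,u \in A$:
  \begin{gather*}
    \bigl| \langle Jy, gu \rangle \bigr| < \varepsilon, \qquad \bigl| \|y + gu\|^2 - \|y\|^2 - \|u\|^2 \bigr| < \varepsilon.
  \end{gather*}
\end{thm}
\begin{proof}
  Let $y,u \in X$.
  Since $\|y + ghu\| = \|g^{-1} y + hu\|$, stability implies that $g \mapsto F(y + gu)$ belongs to $\WAP(G)$.
  By \eqref{eq:Sandwich}, the function $g \mapsto \langle Jy,gu \rangle$ is the uniform limit of $\bigl( F(y+tgu) - F(y) \bigr)/2t$ as $t \to 0$, so it belongs to $\WAP(G)$ as well.
  The same then holds for $g \mapsto D^\pm(y,gu)$.

  Fix $y$.
  By right invariance of the mean, $u \mapsto \fm_g \langle Jy,gu \rangle^2$ is a $G$-invariant quadratic form.
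  As $X$ is not a Hilbert space, this form vanishes.

  Similarly, the functions $u \mapsto \fm_g D^\pm(y,gu)$ are $G$-invariant and Lipschitz on $S$, so they have constant values $\theta^\pm$ there.
  Given $\eta > 0$, take $\mu$ and $\nu$ as in Lemma~\ref{lem:Measures}.
  Integrals with respect to $\mu$ are finite sums, so by Proposition~\ref{prp:Halves},
  \begin{gather*}
    \theta^- = \int \fm_g D^-(y,gv) \, d\mu(v) = \fm_g \int D^-(g^{-1} y, v) \, d\mu(v) \leq \eta.
  \end{gather*}
  Using $\nu$ we get $\theta^+ \leq \eta$ in the same way.
  Thus $\fm_g |D(y,gu)| = 0$ for all $y \in X$ and $u \in S$, and by homogeneity for all $y,u \in X$.

  We conclude that the non-negative function
  \begin{gather*}
    g \mapsto \sum_{y,u \in A} \Bigl( \langle Jy,gu \rangle^2 + |D(y,gu)| \Bigr)
  \end{gather*}
  has mean zero.
  It therefore takes arbitrarily small values, which is enough.
\end{proof}

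Applying this to finite nets, we see that in a stable counter-example $X$ to the isometric part of Mazur's problem, the sum $X \oplus_2 X$ must be finitely representable.
Near a point $y$, the norm would reproduce all of $X$ at every small scale, and this is incompatible with a second order expansion.

\begin{cor}
  \label{cor:Smooth}
  Let $X$ be stable, almost transitive and Hilbertian.
  If its norm is twice Fr\'echet differentiable at some point $y \neq 0$, then $X$ is a Hilbert space.
\end{cor}
\begin{proof}
  Assume it is not.
  By hypothesis there is a quadratic form $Q$ such that
  \begin{gather*}
    F(y+h) = F(y) + 2\langle Jy,h \rangle + Q(h) + o(\|h\|^2).
  \end{gather*}
  Fix $a,b \in X$ and $\varepsilon > 0$, and let $B = \{a,b,a+b,a-b\}$.
  Choose $t > 0$ so small that the remainder is at most $\varepsilon \|h\|^2$ in absolute value when $\|h\| \leq t(\|a\| + \|b\|)$.
  By Theorem~\ref{thm:Stable} there is $g \in G$ such that $|D(y,tgu)| \leq \varepsilon t^2$ for all $u \in B$.
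  Taking $h = tgu$ and dividing by $t^2$ we obtain
  \begin{gather*}
    |Q(gu) - F(u)| \leq \varepsilon \bigl( 1 + F(u) \bigr), \qquad u \in B.
  \end{gather*}
  Since $Q \circ g$ is quadratic and $\varepsilon$ is arbitrary, $F(a+b) + F(a-b) = 2F(a) + 2F(b)$.
  So $X$ is a Hilbert space, a contradiction.
\end{proof}

\begin{qst}
  Can the differentiability hypothesis be removed from Corollary~\ref{cor:Smooth}?
\end{qst}

We cannot answer this in general.
In the next two sections we remove the hypothesis inside $L_p$ and inside $S_p$.

\section{Almost transitive subspaces of $L_p$}
\label{sec:Lp}

Here $L_p = L_p[0,1]$.
For $p > 2$ the work is already done.
For $p < 2$ we use a direct fixed point argument, which gives somewhat more.
Let $p(X)$ denote the supremum of all $s \leq 2$ such that $X$ has (Rademacher) type $s$.

\begin{fct}
  \label{fct:Lp}
  Let $X$ be a separable Banach space.
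  \begin{enumerate}
  \item
    \label{item:PositiveDefinite}
    For $1 \leq r \leq 2$, the space $X$ embeds isometrically in an $L_r$ space if and only if $\exp(-\|x\|^r)$ is positive definite on $X$ \cite{Bretagnolle-DacunhaCastelle-Krivine}.
  \item
    \label{item:Nikishin}
    (Nikishin, Maurey \cite{Maurey}.)
    Assume that $X$ has type $s$, that $1 \leq r < s$, and that $\xi \colon X \to L_0(\Omega,\bP)$ is linear and continuous in probability.
    Then there are a set $B$ of positive probability and a constant $C$ such that $\int_B |\xi(x)|^r \, d\bP \leq C \|x\|^r$ for all $x$.
  \item
    \label{item:GuerreLevy}
    If $X \subseteq L_p$ is infinite dimensional, $1 \leq p \leq 2$, then $X$ contains an isomorphic copy of $\ell_{p(X)}$ \cite{Guerre-Levy}.
  \item
    \label{item:KadecPelczynski}
    If $X \subseteq L_p$, $2 < p < \infty$, then $X$ is Hilbertian or contains an isomorphic copy of $\ell_p$ \cite{Kadec-Pelczynski}.
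  \end{enumerate}
\end{fct}

\begin{lem}
  \label{lem:Type}
  Let $X \subseteq L_p$ be almost transitive, where $1 \leq p \leq 2$.
  Then $X$ embeds isometrically in an $L_{p(X)}$ space.
\end{lem}
\begin{proof}
  We have $p(X) \geq p$, and may assume that the inequality is strict.
  By Fact~\ref{fct:Lp}\eqref{item:PositiveDefinite} and the theorems of Bochner and Kolmogorov, there is a probability measure $\bP$ on $\Omega = \bR^X$ for which the coordinate functions $\xi(x)$ satisfy
  \begin{gather*}
    \bE \exp\Bigl( i \sum t_j \xi(x_j) \Bigr) = \exp\Bigl( - \Bigl\| \sum t_j x_j \Bigr\|^p \Bigr).
  \end{gather*}
  The map $\xi \colon X \to L_0(\Omega,\bP)$ is linear and continuous in probability.
  For $x \neq 0$ the law of $\xi(x)$ has a density, so $\xi(x) \neq 0$ almost surely.
  The group $G$ acts on $\Omega$ by permuting the coordinates, and preserves $\bP$.

  Fix $p < r < p(X)$, and let
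  \begin{gather*}
    \cW = \Bigl\{ h \in L_2(\Omega,\bP) : 0 \leq h \leq 1 \text{ and } \bE\bigl[ h |\xi(x)|^r \bigr] \leq \|x\|^r \text{ for all } x \in X \Bigr\}.
  \end{gather*}
  This set is convex and $G$-invariant, and it is closed by Fatou's Lemma.
  It therefore has a unique point $h$ nearest to the constant function $1$, and $h$ is $G$-invariant.
  By Fact~\ref{fct:Lp}\eqref{item:Nikishin}, $\cW$ contains a non-zero function, and any such function is nearer to $1$ than $0$ is.
  Hence $h \neq 0$.

  Now $x \mapsto \bE\bigl[ h |\xi(x)|^r \bigr]^{1/r}$ is a non-zero, continuous and $G$-invariant semi-norm, so it is a positive multiple of the norm.
  Thus $X$ embeds isometrically in $L_r(h \, d\bP)$, and $\exp(-\|x\|^r)$ is positive definite.
  Letting $r \to p(X)$, so is $\exp(-\|x\|^{p(X)})$, and we apply Fact~\ref{fct:Lp}\eqref{item:PositiveDefinite} once more.
\end{proof}

\begin{thm}
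  \label{thm:Lp}
  Let $1 \leq p < \infty$, and let $X \subseteq L_p$ be almost transitive.
  Then either $X$ is a Hilbert space, or it contains an isomorphic copy of $\ell_r$ for some $r \neq 2$.
\end{thm}
\begin{proof}
  Assume first that $p \leq 2$.
  If $p(X) = 2$ then $X$ is a Hilbert space by Lemma~\ref{lem:Type}.
  Otherwise $X$ is infinite dimensional and Fact~\ref{fct:Lp}\eqref{item:GuerreLevy} applies.
  If $p > 2$ then by Fact~\ref{fct:Lp}\eqref{item:KadecPelczynski} we may assume that $X$ is Hilbertian.
  The norm of $L_p$ is stable, and it is twice Fr\'echet differentiable away from zero \cite[Chapter~V]{Deville-Godefroy-Zizler}, so Corollary~\ref{cor:Smooth} applies.
\end{proof}

\begin{cor}
  An almost transitive Hilbertian space which is isometric to a subspace of $L_p$ ($1 \leq p < \infty$), or to a quotient of $L_p$ ($1 < p < \infty$), is a Hilbert space.
\end{cor}
\begin{proof}
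  For subspaces this is Theorem~\ref{thm:Lp}.
  For quotients, pass to the dual, which is almost transitive by the remark following Lemma~\ref{lem:Touching}.
\end{proof}

\section{Almost transitive subspaces of the Schatten classes}
\label{sec:Schatten}

Let $S_p$ denote the space of compact operators $x$ on complex $\ell_2$ for which $\|x\| = (\tr |x|^p)^{1/p}$ is finite, and let $\|x\|_\infty$ denote the operator norm.
In contrast with $L_p$, here we need not assume that the subspace is Hilbertian.

\begin{conv}
  Throughout this section $1 \leq p < \infty$ and $p \neq 2$.
  We let $P_k$ be the projection on the first $k$ coordinates of $\ell_2$, and set $P_k^\perp = 1 - P_k$ and $T_k x = P_k^\perp x P_k^\perp$.
\end{conv}

\begin{fct}
  \label{fct:Schatten}
  \begin{enumerate}
  \item
    \label{item:Clarkson}
    Let $(a_n)$ and $(b_n)$ be bounded sequences in $S_p$ such that
    \begin{gather*}
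      \|a_n + b_n\|^p + \|a_n - b_n\|^p - 2\|a_n\|^p - 2\|b_n\|^p \to 0.
    \end{gather*}
    Then $a_n^* b_n$ and $a_n b_n^*$ tend to zero in $S_{p/2}$, and therefore in operator norm.
  \item
    \label{item:Frechet}
    If $p > 2$ then the norm of $S_p$ is twice Fr\'echet differentiable away from zero.
  \end{enumerate}
\end{fct}
\begin{proof}
  By Raynaud \cite{Raynaud}, the ultrapowers of the Schatten classes are the non-commutative $L_p$ spaces of one von Neumann algebra, compatibly with products and adjoints.
  By Raynaud and Xu \cite[Appendix]{Raynaud-Xu}, equality in Clarkson's inequality for a pair $a,b$ in such a space implies $a^* b = ab^* = 0$.
  This gives the first item.
  For the second see Potapov and Sukochev \cite{Potapov-Sukochev}.
\end{proof}

The next two lemmas rely on the usual gliding hump arguments in $S_p$.

\begin{lem}
  \label{lem:SchattenHilbertian}
  Every almost transitive subspace $X \subseteq S_p$ is Hilbertian.
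\end{lem}
\begin{proof}
  The operator $x - T_k x$ has rank at most $2k$, so its norms in $S_p$ and in $S_2$ are equivalent, with constants depending only on $k$ and $p$.
  Therefore, if $x \mapsto x - T_k x$ is bounded below on $X$ for some $k$, then $X$ is Hilbertian.

  Assume this is not the case.
  Then for every $k$ there are unit vectors $x \in X$ arbitrarily close to $T_k x$, and hence to $(P_l - P_k) x (P_l - P_k)$ for $l$ large enough.
  Fix $N$.
  For each $n$ we may choose successively unit vectors $u_{1,n}, \ldots, u_{N,n} \in X$ which lie within $1/n$ of operators supported on disjoint diagonal blocks.
  Then for all scalars $t_i$,
  \begin{gather}
    \label{eq:lp}
    \lim_n \Bigl\| \sum_i t_i u_{i,n} \Bigr\|^p = \sum_i |t_i|^p.
  \end{gather}

  Fix a unit vector $x \in X$.
  By almost transitivity there are $g_n \in G$ such that, with $y_{i,n} = g_n u_{i,n}$, we have $N^{-1/p} \sum_i y_{i,n} \to x$.
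  The vectors $y_{i,n}$ also satisfy \eqref{eq:lp}.
  Let $y_i$ be the class of the sequence $(y_{i,n})_n$ in the $C^*$-algebra of bounded sequences of operators modulo null sequences.
  By Fact~\ref{fct:Schatten}\eqref{item:Clarkson}, $y_i^* y_j = y_i y_j^* = 0$ for $i \neq j$, so the norm of $\sum y_i$ is the greatest of the norms of the $y_i$, which is at most one.
  Thus $\|x\|_\infty \leq N^{-1/p}$ for every $N$, which is absurd.
\end{proof}

\begin{lem}
  \label{lem:Corner}
  Let $p < 2$ and let $X \subseteq S_p$ be Hilbertian.
  Then the norm $\varepsilon_k$ of the restriction of $T_k$ to $X$ tends to zero.
\end{lem}
\begin{proof}
  The sequence $(\varepsilon_k)$ is decreasing.
  Assume that $\varepsilon_k > \delta > 0$ for all $k$.
  Then we can choose successively unit vectors $x_i \in X$ and mutually orthogonal projections $E_i = P_{k_{i+1}} - P_{k_i}$ such that $\|E_i x_i E_i\| > \delta$.
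  Let $\sigma_1, \ldots, \sigma_N$ be independent uniformly distributed signs.
  For each choice of signs, $z \mapsto \sum_j \sigma_j E_j z E_j$ is a contraction of $S_p$, and
  \begin{gather*}
    \sum_{i \leq N} E_i x_i E_i = \bE \sum_{j \leq N} \sigma_j E_j \Bigl( \sum_{i \leq N} \sigma_i x_i \Bigr) E_j.
  \end{gather*}
  It follows that $\delta N^{1/p} \leq \bE \| \sum \sigma_i x_i \| \leq (\Delta N)^{1/2}$, which fails for large $N$.
\end{proof}

Thus, for $p < 2$, the members of $X$ are uniformly concentrated on finitely many rows and columns.
This will replace differentiability.

\begin{thm}
  \label{thm:Schatten}
  Every almost transitive subspace of $S_p$ is a Hilbert space.
\end{thm}
\begin{proof}
  Let $X$ be such a subspace.
  It is stable, and Hilbertian by Lemma~\ref{lem:SchattenHilbertian}.
  If $p > 2$ we conclude by Fact~\ref{fct:Schatten}\eqref{item:Frechet} and Corollary~\ref{cor:Smooth}.
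  So let $p < 2$, and assume that $X$ is not a Hilbert space.
  Apply Theorem~\ref{thm:Stable} to an increasing sequence of finite sets with dense union.
  Since $J$ is continuous and surjective, we obtain $g_n \in G$ such that for all $y,u \in X$:
  \begin{gather}
    \label{eq:Generic}
    g_n u \to 0 \text{ weakly}, \qquad F(y + g_n u) \to F(y) + F(u).
  \end{gather}

  For $z \in X$ define
  \begin{gather*}
    W_k z = P_k z P_k^\perp + P_k^\perp z P_k, \qquad R_k(z) = \bigl( P_k z P_k^\perp z^* P_k, \ P_k z^* P_k^\perp z P_k \bigr).
  \end{gather*}
  Thus $R_k$ is a bounded real quadratic map, whose values are pairs of positive $k \times k$ matrices.
  The two summands of $W_k z$ have orthogonal ranges, and so do their adjoints.
  Therefore
  \begin{gather*}
    \|W_k z\| = \Phi\bigl( R_k(z) \bigr), \qquad \text{where } \Phi(\rho,\kappa) = \bigl( \tr \rho^{p/2} + \tr \kappa^{p/2} \bigr)^{1/p}.
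  \end{gather*}
  Since $z = P_k z P_k + W_k z + T_k z$, we have, with $\varepsilon_k$ as in Lemma~\ref{lem:Corner},
  \begin{gather}
    \label{eq:RowsColumns}
    \bigl| \|z\| - \Phi( R_k(z) ) \bigr| \leq \|P_k z P_k\| + \varepsilon_k \|z\|.
  \end{gather}
  Passing to a subsequence, we may assume that $\bar R_k(u) = \lim_n R_k(g_n u)$ exists for all $k$ and all $u \in X$.
  The map $\bar R_k$ is again quadratic.

  Let $a,b \in X$, and apply \eqref{eq:RowsColumns} to $z = g_m a + g_n b$, letting first $n \to \infty$ and then $m \to \infty$.
  By \eqref{eq:Generic}, the limit of $\|z\|$ is $s(a,b) = \bigl( F(a) + F(b) \bigr)^{1/2}$, and that of $P_k z P_k$ is zero.
  For fixed $m$, the mixed term of $R_k(z)$ is the image of $g_n b$ by a bounded linear map of finite rank, so it tends to zero too.
  Hence
  \begin{gather*}
    \bigl| s(a,b) - \Phi\bigl( \bar R_k(a) + \bar R_k(b) \bigr) \bigr| \leq \varepsilon_k \, s(a,b).
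  \end{gather*}
  The sum $\bar R_k(a) + \bar R_k(b)$ does not change when $(a,b)$ is replaced with $\bigl( \frac{a+b}{\sqrt 2}, \frac{a-b}{\sqrt 2} \bigr)$.
  Letting $k \to \infty$, neither does $s(a,b)$.
  This is the parallelogram law, a contradiction.
\end{proof}

\begin{cor}
  For $1 < p < \infty$, every almost transitive quotient of $S_p$ is a Hilbert space.
\end{cor}
\begin{proof}
  Such a quotient is uniformly smooth, so its dual is an almost transitive subspace of $S_{p/(p-1)}$.
\end{proof}

\section{The case of quartic and sextic norms}
\label{sec:Polynomial}

Proposition~\ref{prp:Halves} did not use stability, and can be exploited in a different manner when the norm is very smooth.
Say that the norm is \emph{polynomial of degree $2m$} if $F^m$ is the restriction to the diagonal of a bounded real $2m$-linear form.
This holds for subspaces of any non-commutative $L_{2m}$ space, where $F^m(x) = \tr (x^* x)^m$.
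Non-commutative $L_p$ spaces need not be stable \cite{MarcolinoNhany}.

For such a norm $F$ is smooth away from zero, and its derivatives of each order are bounded on $\{ \frac12 \leq \|x\| \leq 2 \}$.
For $x \neq 0$ let $Q_x(u) = \frac12 F''(x)(u,u)$.

\begin{lem}
  \label{lem:Hessian}
  Let $X$ be almost transitive and Hilbertian, with a polynomial norm.
  Then $\Delta^{-1} F \leq Q_x \leq \Delta F$ for all $x \neq 0$, and there are $v_n,v_n' \in S$ such that both $Q_{v_n}(v_n')$ and $Q_{v_n'}(v_n)$ tend to $\Delta$.
\end{lem}
\begin{proof}
  By \eqref{eq:Sandwich} we have $L_x \leq Q_x \leq U_x$, whence the first assertion.
  Since $J$ is odd, Taylor's formula yields a constant $C$ such that for all $u,v \in S$ and $0 < t \leq \frac12$,
  \begin{align*}
    \frac{D(tu,v) + D(-tu,v)}{2}
    & = \frac{F(v + tu) + F(v - tu)}{2} - 1 - t^2 \\
    & \leq t^2 \bigl( Q_v(u) - 1 \bigr) + C t^3.
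  \end{align*}
  Take $\mu$, $\nu$ and $c$ as in Lemma~\ref{lem:Measures} for $\eta = t^3$, and consider the quadratic form $q = \int Q_v \, d\mu(v)$.
  By Proposition~\ref{prp:Halves}, the integral of the left hand side with respect to $\mu$ is at least $-t^3$.
  Hence $q(u) \geq 1 - (C+1) t$ for all $u \in S$.
  Applying \eqref{eq:Measures} to $q$, we get for small $t$:
  \begin{gather*}
    \iint Q_v(v') \, d\mu(v) \, d\mu(v') = c \int q \, d\nu \geq (\Delta - t^3) \bigl( 1 - (C+1) t \bigr).
  \end{gather*}
  Thus $Q_v(v') + Q_{v'}(v)$ can be made arbitrarily close to $2\Delta$, while each summand is at most $\Delta$.
\end{proof}

In low degree, these two extreme values almost determine the norm on the plane spanned by $v_n$ and $v'_n$, and we shall see that they make it too flat on the diagonals.

\begin{thm}
  \label{thm:Polynomial}
  An almost transitive Hilbertian space whose norm is polynomial of degree $4$ or $6$ is a Hilbert space.
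\end{thm}
\begin{proof}
  Let $2m$ be the degree, and assume that $\Delta > 1$.
  With $v_n$ and $v_n'$ as in Lemma~\ref{lem:Hessian}, the homogeneous polynomials $F^m(s v_n + t v_n')$ have bounded coefficients, so we may assume that they converge to some $P(s,t) \geq 0$.
  Let $f = P^{1/m}$, and for $x \in \bR^2$ with $P(x) > 0$, let $q_x(u) = \frac12 f''(x)(u,u)$.
  For such $x$, and for the standard basis $e_1,e_2$, we obtain in the limit
  \begin{gather}
    \label{eq:Plane}
    \Delta^{-1} f \leq q_x \leq \Delta f, \qquad f(e_1) = f(e_2) = 1, \qquad q_{e_1}(e_2) = q_{e_2}(e_1) = \Delta.
  \end{gather}

  Let $a = \frac12 \partial_t f(e_1)$ and $b = \frac12 \partial_s f(e_2)$.
  By Euler's identity, $q_{e_1}(e_1) = 1$ and $q_{e_1}(e_1,e_2) = a$.
  The function $\Delta f - q_{e_1}$ has a minimum at $e_2$, so $\Delta b = a$, and symmetrically $\Delta a = b$.
  Hence $a = b = 0$.
  In particular $q_{e_1}$ is positive definite, so by \eqref{eq:Plane}, $P$ is strictly positive away from zero.
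  Also, $P(1,t) = 1 + m \Delta t^2 + O(t^3)$, and similarly for $P(s,1)$.
  According as $m = 2$ or $m = 3$, it follows that
  \begin{gather*}
    P = s^4 + 2\Delta s^2 t^2 + t^4 \qquad \text{or} \qquad P = s^6 + 3\Delta s^4 t^2 + 8B s^3 t^3 + 3\Delta s^2 t^4 + t^6
  \end{gather*}
  for some real $B$.
  Set $B = 0$ in the first case, and $A = m(\Delta - 1)/4$ in both.
  Then
  \begin{gather*}
    \varphi(\theta) := P(\cos\theta, \sin\theta) = 1 + A \sin^2 2\theta + B \sin^3 2\theta.
  \end{gather*}

  At $\theta = \pm\pi/4$ we have $\varphi = 1 + A \pm B$, $\varphi' = 0$ and $\varphi'' = -8A \mp 12B$.
  In polar coordinates $f = r^2 \varphi^{1/m}$.
  For the orthogonal vectors $x_\pm = (1,\pm 1)/\sqrt 2$ this gives
  \begin{gather*}
    k_\pm := \frac{q_{x_\pm}(x_\mp)}{f(x_\pm)} = 1 + \frac{\varphi''}{2m\varphi}\Bigl( \pm\frac{\pi}{4} \Bigr) = 1 - \frac{4A \pm 6B}{m (1 + A \pm B)}.
  \end{gather*}
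  By \eqref{eq:Plane}, both $k_\pm$ are positive and $k_+ k_- \geq \Delta^{-2}$.

  If $m = 2$ then $k_\pm = (3 - \Delta)/(1 + \Delta)$.
  So $\Delta(3 - \Delta) \geq 1 + \Delta$, that is, $(\Delta - 1)^2 \leq 0$.

  If $m = 3$ then $k_\pm = (3 - A \mp 3B)/(3 + 3A \pm 3B)$.
  Positivity yields $3|B| < 3 - A < 3 + 3A$, and therefore
  \begin{gather*}
    \Delta^{-2} \leq k_+ k_- = \frac{(3 - A)^2 - 9B^2}{(3 + 3A)^2 - 9B^2} \leq \Bigl( \frac{3 - A}{3 + 3A} \Bigr)^2 = \Bigl( \frac{5 - \Delta}{1 + 3\Delta} \Bigr)^2,
  \end{gather*}
  with $5 - \Delta > 0$.
  So $\Delta(5 - \Delta) \geq 1 + 3\Delta$, that is, again, $(\Delta - 1)^2 \leq 0$.
  In both cases this contradicts $\Delta > 1$.
\end{proof}

\begin{cor}
  Let $p \in \{4,6\}$.
  An almost transitive subspace of a non-commutative $L_p$ space either is a Hilbert space or contains an isomorphic copy of $\ell_p$.
\end{cor}
\begin{proof}
  A subspace containing no copy of $\ell_p$ is Hilbertian by \cite[Theorem~0.2]{Raynaud-Xu}.
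\end{proof}

Lemma~\ref{lem:Hessian} holds in every degree.
From degree $8$ on, however, the expansions at $e_1$ and $e_2$ leave even coefficients of $P$ undetermined, starting with that of $s^4 t^4$, and we do not know whether Theorem~\ref{thm:Polynomial} remains true.

\begin{thebibliography}{BDK66}

\bibitem[Ara83]{Arazy}
J.~Arazy, \emph{On stability of unitary matrix spaces}, Proc. Amer. Math. Soc. \textbf{87} (1983).

\bibitem[Ban32]{Banach}
S.~Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Monografie Matematyczne, Warsaw, 1932.

\bibitem[BR02]{Becerra-Rodriguez}
J.~Becerra Guerrero and A.~Rodr\'iguez-Palacios, \emph{Transitivity of the norm on Banach spaces}, Extracta Math. \textbf{17} (2002).

\bibitem[BT16]{BenYaacov-Tsankov}
I.~Ben Yaacov and T.~Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

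\bibitem[BDK66]{Bretagnolle-DacunhaCastelle-Krivine}
J.~Bretagnolle, D.~Dacunha-Castelle and J.-L.~Krivine, \emph{Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e Sect. B \textbf{2} (1966).

\bibitem[Bur70]{Burckel}
R.~B.~Burckel, \emph{Weakly almost periodic functions on semigroups}, Gordon and Breach, 1970.

\bibitem[Cab21]{Cabello}
F.~Cabello S\'anchez, \emph{Wheeling around Mazur rotations problem}, arXiv:2109.01906.

\bibitem[CFR20]{Cabello-Ferenczi-Randrianantoanina}
F.~Cabello S\'anchez, V.~Ferenczi and B.~Randrianantoanina, \emph{On Mazur rotations problem and its multidimensional versions}, arXiv:2012.08344.

\bibitem[DGZ93]{Deville-Godefroy-Zizler}
R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Pitman Monographs and Surveys in Pure and Applied Mathematics, vol.~64, 1993.

\bibitem[DR13]{Dilworth-Randrianantoanina}
S.~J.~Dilworth and B.~Randrianantoanina, \emph{On an isomorphic Banach--Mazur rotation problem and maximal norms in Banach spaces}, arXiv:1310.7139.

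\bibitem[Dix50]{Dixmier}
J.~Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) \textbf{12} (1950).

\bibitem[FR14]{Ferenczi-Rosendal}
V.~Ferenczi and C.~Rosendal, \emph{Non-unitarisable representations and maximal symmetry}, arXiv:1409.0141.

\bibitem[Fin86]{Finet}
C.~Finet, \emph{Uniform convexity properties of norms on a superreflexive Banach space}, Israel J. Math. \textbf{53} (1986).

\bibitem[GL83]{Guerre-Levy}
S.~Guerre and M.~Levy, \emph{Espaces $\ell^p$ dans les sous-espaces de $L^1$}, Trans. Amer. Math. Soc. \textbf{279} (1983).

\bibitem[KP62]{Kadec-Pelczynski}
M.~I.~Kadec and A.~Pe\l czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962).

\bibitem[KM81]{Krivine-Maurey}
J.-L.~Krivine and B.~Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981).

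\bibitem[LP68]{Lindenstrauss-Pelczynski}
J.~Lindenstrauss and A.~Pe\l czy\'nski, \emph{Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications}, Studia Math. \textbf{29} (1968).

\bibitem[Mar97]{MarcolinoNhany}
J.~L.~Marcolino Nhany, \emph{La stabilit\'e des espaces $L^p$ non-commutatifs}, Math. Scand. \textbf{81} (1997).

\bibitem[Mau74]{Maurey}
B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem[PS14]{Potapov-Sukochev}
D.~Potapov and F.~Sukochev, \emph{Fr\'echet differentiability of $\mathcal{S}^p$ norms}, Adv. Math. \textbf{262} (2014).

\bibitem[Ran01]{Randrianantoanina}
B.~Randrianantoanina, \emph{A note on Banach--Mazur problem}, arXiv:math/0110202.

\bibitem[Ray02]{Raynaud}
Y.~Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J. Operator Theory \textbf{48} (2002).

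\bibitem[RX03]{Raynaud-Xu}
Y.~Raynaud and Q.~Xu, \emph{On subspaces of non-commutative $L_p$-spaces}, J. Funct. Anal. \textbf{203} (2003).

\end{thebibliography}

\end{document}
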